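# Quantum random access memory with nearly logarithmic query infidelity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bucket-brigade quantum random access memory (QRAM) was recently realized on a superconducting processor. For memory size $N$ and error rate $\epsilon$, the infidelity bound accompanying that experiment is $O(\epsilon\log^3N)$. The best bound known without error correction is $O(\epsilon\log^2N)$, even when the only errors are relaxation and dephasing. Here, we construct a QRAM that routes by single-excitation interference and has infidelity $\epsilon(\log N)^{1+o(1)}$ under any local noise that preserves the vacuum. The exponent is optimal. The circuit is unitary, has depth $O(\log N)$, and uses $O(N)$ qubits of bounded connectivity. A tunable version also tolerates arbitrary faults at rate $\eta$, and beats the $\log^2N$ scaling whenever $\eta/\epsilon\to0$. We further prove that every QRAM built from reversible logic gates has infidelity $\Omega(\min\{1,\epsilon\log^2N\})$ under dephasing, so interference is essential to the gain.

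---

Many quantum algorithms need coherent access to a classical table $x_0,\dots,x_{N-1}\in\{0,1\}$. A QRAM provides it through the operation

$$
U\,|i\rangle_{\rm A}|b\rangle_{\rm D}=|i\rangle_{\rm A}|b\oplus x_i\rangle_{\rm D},\tag{1}
$$

where A is the address register and D is the data bus. We take $N$ to be a power of two and write $n=1+\log N$ for the number of input qubits, with logarithms in base 2.

The leading architecture is the bucket brigade [1]. Shen *et al.* [2] implemented it with two and three layers, shortened its routers, and mitigated errors by post-selection. They also derived an $O(\epsilon\log^3N)$ infidelity bound under gate noise. Their analysis follows Hann *et al.* [3], who obtained $O(\epsilon\log^2N)$ with three-level routers. Later work has treated broader noise models [4], resource states [5], quantum walkers [6] and passive Hamiltonians [7]. To our knowledge, circuits of bounded-size gates have improved on $\epsilon\log^2N$ only by adding error correction or other error suppression (see, e.g., [8,9]). This scaling also sets the hardware requirement of the fault-tolerant protocol in [10].

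Here, we lower the exponent of $\log N$ from two to $1+o(1)$ without error correction. We first build a router in which one excitation carries many address bits. We then bound the query infidelity, with and without the post-selection used in [2]. We finish with lower bounds, which show that conventional routers cannot reach this scaling and that its exponent cannot be reduced. All results are analytical.

## Circuit implementation

Relaxation and dephasing leave a qubit in $|0\rangle$ untouched. Their effect is therefore governed by the *exposure*

$$
W=\sum_t m_t ,
$$

where $m_t$ is the largest number of excited qubits that can occur after layer $t$ of the ideal circuit. A bucket brigade keeps $\Theta(n)$ excitations for $\Theta(n)$ layers, so its exposure is $\Theta(n^2)$.

We reduce $W$ with one-hot registers. An *$m$-bit register* consists of $2^m$ qubits, called modes. The state $|e_z\rangle$, in which only mode $z\in\{0,1\}^m$ is excited, represents the basis state $|z\rangle$ of $m$ logical qubits. A register may also be empty. This encoding, and the use of beam splitters as its logical Hadamard gates, come from linear optics [11].

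The difficulty is to write into such a register. A conventional controlled operation copies its control to exponentially many modes, as in the unary-to-binary converter of [12]. Reading is much cheaper, because a signal from the occupied mode follows one path through a parity tree. Logical Hadamard gates exchange the control and target of a CNOT, so they turn cheap reading into cheap writing. We erase the trail left in the parity tree by reversible pebbling [13,14].

With these operations, $k$ qubits can be packed into one register, and a register can be routed to one of $2^k$ outputs (Methods). Each task takes depth $O(k)$ and exposure $O(k\gamma(k))$, where

$$
\gamma(k)=4^{\sqrt{\log k}}\log^2(2k)=k^{o(1)} .
$$

We cut the input into digits of $k$ bits and send them through a $2^k$-ary tree of these routers. For every $1\le k\le n$, the circuit implements Eq. (1) exactly. It has depth $O(n)$ and uses $O(N)$ qubits, each coupled to $O(1)$ others. Its exposure is

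$$
W=O\!\left(n^2\gamma(k)/k\right).\tag{2}
$$

## QRAM performance

Each layer divides the qubits into *locations*: two-qubit gates, single-qubit gates and idle qubits. Independent noise follows every location.

* With probability $\eta$, the location is *faulty* and suffers an arbitrary channel.
* Otherwise it suffers a *vacuum-preserving* channel. Such a channel has a Kraus operator $K$ with $K|\mathrm{vac}\rangle=|\mathrm{vac}\rangle$ and $\|K-I\|\le\epsilon$, where $|\mathrm{vac}\rangle$ is $|0\rangle$ or $|00\rangle$.

Neighboring routers interact only through CNOT and CZ gates controlled from the parent, which we call *links*. On a link, we also require that the vacuum-preserving channel never excites an empty control. There are no links when $k=n$.

Independent relaxation and phase flips, with probabilities $p_1$ and $p_2$ per qubit and layer, meet these conditions with $\epsilon=2p_1+4p_2$ and $\eta=0$. Heating and depolarizing errors count towards $\eta$. The noise model of [2] is covered by $\eta=\epsilon$.

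The query fidelity is $F=\langle\psi_{\rm ideal}|\rho_{\rm AD}|\psi_{\rm ideal}\rangle$, with the ancillas traced out. **Our main result is that, for every table, every input state and every $1\le k\le n$,**

$$
\boxed{\;1-F=O\!\left(\frac{\log^2N}{k}\Big[\epsilon\,\gamma(k)+\eta\,4^k\Big]\right)\;}\tag{3}
$$

with an absolute implied constant (Supplementary Section 1). For $\eta\le\epsilon$, the choice

$$
k=\min\{n,\;1+\lfloor\log_4(\epsilon/\eta)\rfloor\}\tag{4}
$$

improves on $\epsilon\log^2N$ by a factor $k^{1-o(1)}$.

| Rate of arbitrary faults | Best earlier scaling [3] | This work |
|---|---|---|
| $\eta=\epsilon$ | $\epsilon\log^2N$ | $\epsilon\log^2N$ |
| $\eta\le\epsilon/\log N$ | $\epsilon\log^2N$ | $\epsilon\log^2N/(\log\log N)^{1-o(1)}$ |
| $\eta\le\epsilon N^{-c}$, any fixed $c>0$ | $\epsilon\log^2N$ | $\epsilon(\log N)^{1+o(1)}$ |

The first row improves on the bound in [2] but only matches [3]. If $\eta/\epsilon$ is a Boltzmann factor, the last row requires the temperature to fall only as $1/\log N$.

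With error mitigation, a gain appears even under depolarizing noise. Let every location have Pauli error rate $\epsilon$. Following [2], keep a run only if all ancillas end in $|0\rangle$. For $k=n$, the process fidelity $F'$ of the accepted runs obeys

$$
1-F'\le 9W\epsilon+O_N(\epsilon^2)=\epsilon(\log N)^{1+o(1)}+O_N(\epsilon^2).\tag{5}
$$

For conventional routers, the first-order coefficient is $\Omega(\log^2N)$ (Supplementary Section 3). Unlike Eq. (3), this is a leading-order statement at fixed $N$. As in [2], full post-selection becomes costly for large memories.

## Error propagation and limits on the fidelity scaling

Equation (3) rests on two mechanisms. Vacuum-preserving errors are limited by the exposure. Arbitrary faults are confined to their own subtree, because every link to an unselected child has an empty control. We now show that the first mechanism cannot be exploited further by conventional routers.

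Fix an integer $r$. A *logic QRAM* implements Eq. (1) with gates on at most $r$ qubits, each of which permutes computational basis states up to phases. Its ancillas start and end in $|0\rangle$, and the whole circuit may be conjugated by a Hadamard gate on the bus. Its size, depth, layout and dependence on the table are unrestricted. The class includes circuits built from controlled-SWAP routers or from the signed permutations $U'$ and $U''$ of [2].

Suppose that each output qubit of each gate suffers an independent phase flip with probability $p\le1/2$. **For all but a vanishing fraction of tables, every logic QRAM has**

$$
1-F\ge c_r\min\{1,\;p\log^2N\}\tag{6}
$$

on the uniform address superposition with the bus in $|0\rangle$. Here $c_r>0$ depends only on $r$ (Supplementary Section 2). The bucket brigade is thus optimal in this class, and interference beats the whole class almost quadratically. The bound on gate size matters: with unlimited fan-out, a classical circuit can compute any table with $O(\log N)$ active gates [15].

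Two further bounds apply beyond this class (Supplementary Section 4). First, phase flips on the unencoded output address force

$$
F\le(1-p)^{\log N}.\tag{7}
$$

Even internal error correction therefore cannot lower the exponent below one.

Second, consider any exact QRAM circuit of one- and two-qubit gates with fixed wiring, in which each gate depends on at most one table bit. If it keeps $F\ge1/2$ under all faults of rate $\eta>0$, then

$$
W\ge\log N\cdot\max\left\{1,\;\frac{\tfrac12\log N-1}{\log(4/\eta)}\right\}.\tag{8}
$$

For $\eta\le\epsilon^2$, the exposure given by Eqs. (2) and (4) is therefore optimal up to the factor $O(\gamma(k))$.

## Conclusion and outlook

The $\log^2N$ scaling of the bucket brigade is a limit of routing by reversible logic. Interference reduces it to $(\log N)^{1+o(1)}$ under vacuum-preserving noise, at the same asymptotic qubit count and depth.

The gain is asymptotic, and we claim no advantage at the memory sizes accessible today. Our circuit also uses long-range couplings, so a square-grid implementation would incur costs not counted here. Reducing $\gamma(k)$ and finding an efficient modular layout are natural next steps.

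## References

1. V. Giovannetti, S. Lloyd and L. Maccone, Phys. Rev. Lett. **100**, 160501 (2008).
2. F. Shen *et al.*, arXiv:2506.16682.
3. C. T. Hann, G. Lee, S. M. Girvin and L. Jiang, PRX Quantum **2**, 020311 (2021).
4. R. Mehta, G. Lee and L. Jiang, arXiv:2412.10318.
5. F. Cesa, H. Bernien and H. Pichler, arXiv:2503.19172.
6. G. De Riso *et al.*, arXiv:2609.40020.
7. S. Jain, A. M. Dalzell and C. T. Hann, arXiv:2610.03700.
8. A. Singal and K. N. Smith, arXiv:2504.21687.
9. S. Xu, C. T. Hann, N. Wiebe, S. M. Girvin and Y. Ding, arXiv:2610.17185.
10. A. M. Dalzell *et al.*, arXiv:2505.20265.
11. N. J. Cerf, C. Adami and P. G. Kwiat, Phys. Rev. A **57**, R1477 (1998).
12. A. Bouland, A. Dandapani and A. Prakash, arXiv:2303.06719.
13. C. H. Bennett, SIAM J. Comput. **18**, 766 (1989).
14. J. Blocki, B. Holman and S. Lee, arXiv:2110.04191.
15. K. Dinesh, S. Otiv and J. Sarma, ECCC Report TR18-153 (2018).
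16. H. S. Stone, IEEE Trans. Comput. **C-20**, 153 (1971).
17. C. King, IEEE Trans. Inf. Theory **49**, 221 (2003).

## Methods

### Operations on one-hot registers

The first four operations below use only gates that fix the vacuum, so they do nothing to empty registers. On $m$-bit registers, each has depth $O(m)$, bounded connectivity, and a workspace of $O(2^m)$ initially empty qubits.

**Hadamard gates.** Let $B$ fix $|00\rangle$ and $|11\rangle$ and act as a Hadamard matrix on $\{|10\rangle,|01\rangle\}$. Applying $B$ to all mode pairs $(z0,z1)$ performs a Hadamard gate on the last logical qubit. Two SWAP layers, into and out of a buffer register, rotate the bits of every mode label by one place, as in the perfect shuffle [16]. After $m$ rounds, we can thus have applied Hadamard gates to any chosen set of logical qubits. Only one excitation is present throughout.

**Copying half of a string.** Let $z'$ be either half of $z$, of length at most $\lceil m/2\rceil$. We want to write $|e_{z'}\rangle$ into an empty register while keeping $|e_z\rangle$.

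Take a chain of registers $C_0,\dots,C_\ell$, where $C_0$ holds $z$. Each register drops one bit of its predecessor until only $z'$ remains. Pad the chain with registers of this last length so that $\ell\le2m$ is a power of two. A *step* adds every mode of $C_{j-1}$ into the corresponding mode of $C_j$, using at most two CNOT layers. If $C_{j-1}$ holds its string, the step toggles $C_j$ between being empty and holding its own string.

We use parallel pebbling as in [14] and derive the cost we need. Put $\beta=\max\{4,2^{\lceil\sqrt{\log\ell}\rceil}\}$. For a segment whose length $\lambda$ is a power of two, we construct a schedule that

* lasts at most $4\lambda$ steps and leaves the interior empty;
* uses the first register only as a control;
* writes the last register at step $\lambda$ and otherwise never touches it.

For $\lambda=1$, one step suffices. Otherwise, divide the segment into $\beta'=\min\{\beta,\lambda\}$ equal parts. Start each part just after its first register has been written. When all parts have finished, run the joint schedule of the first $\beta'-1$ parts backwards.

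The listed properties exclude conflicts between adjacent parts. The duration is at most $2\lambda$ if $\beta'=\lambda$, and at most $2(\lambda+3\lambda/\beta)\le4\lambda$ otherwise.

Let $E(\lambda)$ be the number of occupied interior registers, summed over steps. Then

$$
E(1)=0,\qquad E(\lambda)\le2\beta'E(\lambda/\beta')+4\beta\lambda .
$$

The recursion has at most $\lceil\sqrt{\log\ell}\rceil$ levels, so $E(\ell)\le4\beta\ell\,2^{\lceil\sqrt{\log\ell}\rceil}$. Copying therefore has exposure $O(m4^{\sqrt{\log m}})$.

**Reading.** Copy both halves of $z$, then both halves of each copy, and continue until the copies have one bit each. Mode 1 of each final copy is a physical qubit holding one bit of $z$.

Stage $s$ treats at most $2^s$ registers of length at most $\lceil m/2^s\rceil$ in parallel. It lasts $O(m/2^s)$ layers, during which $O(2^s)$ earlier excitations wait. Summing over stages gives depth $O(m)$ and exposure

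$$
O\!\left(m\,4^{\sqrt{\log m}}\log(2m)\right).\tag{9}
$$

The number of qubits is $\sum_s2^s\,O(2^{\lceil m/2^s\rceil})=O(2^m)$.

**Logical gates and moves.** Read two registers, timing the readings to finish together. Apply physical CZ gates to any disjoint pairs of extracted bits, and undo the readings. This performs the corresponding logical CZ gates. Conjugating by logical Hadamard gates gives CNOTs in either direction.

Two rounds of CNOTs *move* a string into logical qubits that are in the zero state: $(u,0)\to(u,u)\to(0,u)$. The exposure is again given by Eq. (9).

**Packing.** One $X$ gate and one CNOT turn a physical qubit and an ancilla into a one-bit register. To merge two registers, excite mode 0 of a new register of their combined length and move both strings into it. Then remove the two old excitations, now in mode 0, with $X$ gates.

A balanced tree of merges packs $k$ qubits. Its level $s$ has at most $2^s$ parallel merges of length $O(k/2^s)$. By Eq. (9), packing has depth $O(k)$ and exposure $O(k\gamma(k))$. It uses $O(2^k)$ qubits.

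### Routing operation

After a Hadamard gate on the bus, the task is to multiply the basis state $z=(i,b)$ by $(-1)^{bx_i}$. Split $z$ into $d=\lceil n/k\rceil$ digits $z_1,\dots,z_d$ of $k$ bits, the first of which may be shorter.

The tree has a node $v$ for each prefix of at most $d-1$ digits. Each node has a flag qubit $f_v$, an input register $I_v$ and a router register $R_v$. A non-leaf node also has a two-digit *port* register $P_v$. For fixed $a$, the modes $(a,u)$ of the port form a $k$-bit register, which we call row $a$.

Suppose that $R_v$ holds $a$ and $I_v$ holds $u$. Suppose also that $f_v=1$ and that $va$ is the only child whose flag is set. Routing has four steps.

1. Apply a CNOT from $f_v$ to mode $(0,0)$ of $P_v$.
2. Add $R_v$ into the first digit of $P_v$ by logical CNOTs, and move $I_v$ into the second digit. Empty $I_v$ by a CNOT from $f_v$ to its mode 0. The port now holds $(a,u)$.
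3. For all children $va'$ in parallel, apply a CNOT from $f_{va'}$ to mode 0 of $I_{va'}$, and move row $a'$ into $I_{va'}$. For $a'\ne a$, both registers are empty and nothing happens. Now $I_{va}$ holds $u$ and the port holds $(a,0)$.
4. Repeat the logical CNOTs from $R_v$, then repeat step 1. The port is empty again.

An empty node with empty children is unaffected. The depth is $O(k)$. Only $O(1)$ register operations act on occupied registers, so the exposure is $O(k\gamma(k))$.

The workspace of each row belongs to $v$, and that of $I_{va'}$ belongs to the child. The only links in this operation are therefore the physical CZ gates in step 3.

### Query schedule and resources

Pack all digits in parallel, with $z_1$ in the router register of the root. Set the root flag, and copy each mode $a$ of that register to the flag of child $a$ by a CNOT. For $j\ge2$, digit $z_j$ is packed at position $-2(j-2)$ of a line of registers whose position 0 is the input of the root.

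In each round, every digit that is not yet stored advances by one position. It advances by SWAPs along the line, and by the routing operation within the tree, applied at all nodes of the relevant level. On reaching level $j-1$, digit $z_j$ is *stored*. This means swapping $I_v$ with $R_v$ and copying each mode of $R_v$ to the corresponding child flag, if there is one.

Moving digits stay two positions apart. Their operations are therefore disjoint, and every router is set before it is needed.

After fewer than $3d$ rounds, mode $z_d$ of leaf $(z_1,\dots,z_{d-1})$ is the only excited mode among the leaf router registers. Apply $Z$ to all such modes whose label has $bx_i=1$. Then reverse the loading circuit, including the bus Hadamard gate. This implements Eq. (1) and empties all ancillas.

The construction has the following **isolation property**. For a basis input $z$, every node off the addressed path stays empty, and every link into such a node has an empty control when it is applied.

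There are $O(d)$ rounds of depth $O(k)$. Each has at most $d$ occupied routing operations and $O(d)$ waiting excitations. Including packing, the depth is $O(n)$ and $W=O(d^2k\gamma(k))$, which is Eq. (2).

The leaves use $2^{n-k}\cdot O(2^k)=O(N)$ qubits. The ports on the level above have $2^n$ modes in total, and higher levels shrink geometrically. The input line and the packing workspace, which we assign to the root, use $O(d2^k)=O(N)$ qubits. Every register takes part in $O(1)$ kinds of operation, so the connectivity is bounded.

Assign each link to its parent node. A path from the root to a leaf contains $O(d4^k)$ qubits, so the number of locations it owns is at most

$$
L=O(n^24^k/k).\tag{10}
$$

Only $O(n)$ gates, namely the $X$ gates and the bus Hadamard gates, do not fix the vacuum. Letting them fail arbitrarily with probability $\epsilon$ adds $O(\epsilon n)$ to the infidelity and leaves Eq. (3) unchanged.

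# Supplementary Information

## 1. Infidelity scaling of the interferometric QRAM

We combine the good-branch argument of [3] with an exposure estimate to prove

$$
1-F\le4\epsilon W+8\eta L.\tag{S1}
$$

Equation (3) then follows from Eqs. (2) and (10). The input $\psi$ may be entangled with a reference system.

Fix the set of faulty locations. Let $G$ be the set of nodes such that neither the node nor any ancestor owns a faulty location. Call $z$ *good* if its leaf lies in $G$, and split $\psi=\psi_{\rm g}+\psi_{\rm b}$ into its good and bad parts. If $G$ is empty, the fidelity bound (S3) below is trivial, so assume that $G$ contains the root.

Dilate every noise channel with its own environment. For vacuum-preserving channels, let the environment state $|0\rangle$ correspond to $K$. Let $V$ be the resulting isometry for the whole query. Define a *reference process* by omitting the noise at all locations whose qubits lie entirely in $G$, leaving their environments in $|0\rangle$.

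For good $z$, the reference state is at all times a product of the ideal state on $G$ and a $z$-independent state of everything else. We prove this by induction on the layers. Only links from $G$ to its complement couple the two factors. These links are not faulty, and by the isolation property their controls are empty. Their noise leaves the control empty, so each acts on its target and environment by a fixed isometry.

On good inputs, the reference process therefore equals $V_{\rm ref}=U\otimes|\chi\rangle$ for one fixed state $\chi$. We use this formula to define $V_{\rm ref}$ on all inputs.

Now take $V$ and project the environments of the locations inside $G$ onto $|0\rangle$. The result, $V_0$, is the reference process with a product $K_t=\bigotimes K$ inserted after each layer $t$.

Each $K$ is a contraction that fixes the vacuum, so it also preserves the orthogonal complement of the vacuum. Hence $K_t$ is block diagonal with respect to the set of nonempty locations. On a block with $j$ nonempty locations, $\|K_t-I\|\le j\epsilon$. The reference state involves only blocks with $j\le m_t$. Inserting the $K_t$ one at a time, starting from the last layer, gives

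$$
\|(V_0-V_{\rm ref})\psi_{\rm g}\|\le\epsilon\sum_tm_t=\epsilon W.
$$

The projection leaves $V_{\rm ref}\psi_{\rm g}$ unchanged, so

$$
\|(V-V_{\rm ref})\psi_{\rm g}\|^2=2\|\psi_{\rm g}\|^2-2\,{\rm Re}\langle V_{\rm ref}\psi_{\rm g}|V_0\psi_{\rm g}\rangle\le2\epsilon W.\tag{S2}
$$

We also have $\|(V-V_{\rm ref})\psi_{\rm b}\|\le2\|\psi_{\rm b}\|$. For this set of faults, the fidelity is therefore at least

$$
|\langle V_{\rm ref}\psi|V\psi\rangle|^2\ge1-\|(V-V_{\rm ref})\psi\|^2\ge1-4\epsilon W-8\|\psi_{\rm b}\|^2.\tag{S3}
$$

Each $z$ is bad with probability at most $\eta L$. Averaging over the faults gives $\mathbb E\|\psi_{\rm b}\|^2\le\eta L$, which proves Eq. (S1).

## 2. Lower bound for logic QRAM

Remove the bus Hadamard gates, if present, and consider the remaining logic circuit. Set its bus input to $b_*=1$ if they were present and to $b_*=0$ otherwise. On address $i$, the circuit then produces the phase $(-1)^{x_i}$ or the bit $x_i$, respectively.

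Let $D(i,i')$ count the gate outputs on which the runs for $i$ and $i'$ differ. Put $C=c\log^2N$, where $0<c\le1$ is sufficiently small in terms of $r$. We will show that, for large $N$ and almost every table, every logic QRAM satisfies

$$
\#\{i:D(i,i_0)\le C\}\le\sqrt N\quad\text{for all }i_0.\tag{S4}
$$

**From Eq. (S4) to the fidelity.** Phase flips only change the signs of basis components. The coherence between two components shrinks by $1-2p$ for each gate output on which they differ. Thus $F$ is the average of $(1-2p)^D$ over two independent basis components of the input, with $D$ defined in the same way for any bus values.

Both bus values equal $b_*$ with probability at least $1/4$. Hence

$$
1-F\ge\tfrac14(1-N^{-1/2})(1-e^{-2pC}),
$$

which implies Eq. (6).

To prove Eq. (S4), suppose that its set $S$ has more than $\sqrt N$ elements. Call a wire *active* if its value differs from its reference value, the value on address $i_0$. Call a gate active if one of its inputs is active. By reversibility, this is equivalent to having an active output.

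Let $q_g$ be the probability that gate $g$ is active for uniform $i\in S$. Then

$$
\sum_gq_g\le C.\tag{S5}
$$

**Step 1: at least half of $S$ activates a gate with $q_g\le N^{-1/4}$.** We show by counting that this holds for almost every table.

Suppose it fails. Keep only the gates with $q_g>N^{-1/4}$, of which there are at most $s=N^{1/4}\log^2N$. Replace the outputs of deleted gates by their reference values. Define the *domain* of this fragment as the set of addresses for which every wire entering a deleted gate has its reference value.

By induction along the circuit, the fragment reproduces all wire values on its domain. The domain contains every address that activates only kept gates, so it has at least $\sqrt N/2$ elements.

The permutations, wiring and domain conditions of a fragment take $O(s\log N)$ bits to describe. For a given fragment, we count the possible tables on its domain.

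* If the answer is a bit, it is a wire of the fragment or a constant. This leaves $O(s)$ choices.
* If the answer is a phase, it is a constant times one matrix entry from each kept gate. The attainable phase vectors form a continuous homomorphic image of a torus of dimension at most $2^rs+1$. This image is a torus of no larger dimension, so it contains at most $2^{2^rs+1}$ sign vectors.

The table must therefore agree with one of $2^{O(s\log N)}$ fixed partial tables, each with at least $\sqrt N/2$ entries. The fraction of such tables is at most $2^{O(N^{1/4}\log^3N)-\sqrt N/2}=o(1)$. We exclude them from now on.

**Step 2: an entropy potential.** Fix $\theta\in\{1/2,1/4,\dots\}$ and call $g$ *rare* if $q_g\le\theta$. Insert the rare gates one at a time, in circuit order.

For an address $i$, a *cluster* is a connected component of the inserted active gates, joined by active wires. A cluster is identified by its gates together with their input and output values. Let $\mu(A)\le\theta$ be the probability that $A$ is a cluster, and set

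$$
\Phi_\theta=\sum_Af(\mu(A)),\qquad f(u)=u\ln(\theta/u)\in[0,\theta/e].
$$

Initially $\Phi_\theta=0$. Note that $\Phi_\theta$ is the expected sum of $\ln(\theta/\mu(A))$ over the clusters present, and that a cluster containing $g$ has $\mu(A)\le q_g$. After all insertions, Step 1 therefore gives $\Phi_\theta\ge\frac12\ln(\theta N^{1/4})$ for $\theta\ge N^{-1/4}$. The final values thus satisfy

$$
\sum_\theta\Phi_\theta=\Omega(\log^2N).\tag{S6}
$$

**Step 3: the effect of one gate.** Consider the insertion of $g$. An existing cluster $A$ determines the set $\sigma(A)$ of inputs of $g$ that it feeds with active wires. The cluster is absorbed whenever it is present if $\sigma(A)\ne\emptyset$, and it is unaffected otherwise.

For each nonempty $\sigma$, at most one cluster with $\sigma(A)=\sigma$ is present. Call it $A_\sigma$, and let $\pi_\sigma\le q_g$ be the probability that it exists.

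When $g$ is active, define its *type* $\tau$ as its input values together with the sets $\sigma$ of the absorbed clusters. There are $O_r(1)$ types. Their probabilities $p_\tau$ satisfy $\pi_\sigma=\sum_{\tau\ni\sigma}p_\tau$.

Write $H$ for Shannon entropy in nats. The terms removed from and added to $\Phi_\theta$ are, respectively,

$$
\sum_\sigma\big[f(\pi_\sigma)+\pi_\sigma H(A_\sigma\mid A_\sigma\text{ exists})\big],
\qquad
\sum_\tau\big[f(p_\tau)+p_\tau H(A_{\rm new}\mid\tau)\big].
$$

The new cluster is determined by $\tau$ and the absorbed clusters. By subadditivity and concavity of entropy, the added entropy terms total no more than the removed ones. Hence

$$
\Delta\Phi_\theta\le\sum_\tau p_\tau\Big[\ln\frac{\theta}{p_\tau}-\sum_{\sigma\in\tau}\ln\frac{\theta}{\pi_\sigma}\Big].\tag{S7}
$$

If an input of $g$ comes directly from an address qubit or a non-rare gate, we use only $\Delta\Phi_\theta\le\sum_\tau f(p_\tau)=O_r(\theta)$. There are at most $\log N+r\,\#\{g':q_{g'}>\theta\}$ such gates.

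For any other gate, every active input comes from a cluster. A type is then determined by its nonempty family of sets $\sigma$. A type with a single set $\sigma$ contributes

$$
p_\tau\ln(\pi_\sigma/p_\tau)\le\pi_\sigma-p_\tau=\sum_{\tau'\ni\sigma,\ |\tau'|\ge2}p_{\tau'}.
$$

A type with at least two sets contributes at most $p_\tau\ln[q_g^2/(\theta p_\tau)]$, because $\pi_\sigma\le q_g\le\theta$. Each type has at most $r$ sets, and $u\ln(a/u)\le a/e$. Therefore

$$
\Delta\Phi_\theta\le\sum_{|\tau|\ge2}p_\tau\ln\frac{e^rq_g^2}{\theta p_\tau}=O_r(q_g^2/\theta).
$$

**Step 4: summation.** Sum over all gates and all dyadic $\theta$. The inner sums below are geometric, and each is at most $2q_g$. Equation (S5) then gives

$$
\sum_\theta\Phi_\theta\le O_r\Big(\log N+\sum_g\Big[\sum_{\theta<q_g}\theta+\sum_{\theta\ge q_g}\frac{q_g^2}{\theta}\Big]\Big)=O_r(\log N+C).
$$

For small $c$ and large $N$, this contradicts Eq. (S6). This proves Eq. (S4).

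## 3. Error mitigation by post-selection

Let the input be maximally entangled with a reference system. Let $\psi$ be the ideal state after layer $t$, and let $\Pi$ project onto the image of the input space at that time. A single Pauli error $E$ leads to an accepted but incorrect output with probability

$$
w_E=\|\Pi E\psi\|^2-|\langle\psi|E|\psi\rangle|^2.
$$

To first order, $1-F'$ is the sum of the $w_E$, weighted by the error probabilities.

For any scalar $\alpha$, we have $w_E\le\|\Pi(E-\alpha)\psi\|^2$. Let $Q$ project onto the nonempty states of the location, and choose $\alpha=\langle{\rm vac}|E|{\rm vac}\rangle$. Then

$$
E-\alpha=(E-\alpha)Q+QE(I-Q).
$$

The first term contributes a vector of norm at most $2\sqrt{\langle Q\rangle}$. The reduced state of the device is $\Pi/{\rm Tr}\,\Pi$, so the second term satisfies

$$
\|\Pi QE(I-Q)\psi\|^2=\frac{\|\Pi QE(I-Q)\Pi\|_2^2}{{\rm Tr}\,\Pi}\le\frac{{\rm Tr}(\Pi Q)}{{\rm Tr}\,\Pi}=\langle Q\rangle .
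$$

Thus $w_E\le9\langle Q\rangle$. The sum of $\langle Q\rangle$ over the locations of layer $t$ is at most $m_t$, which proves Eq. (5).

In a logic QRAM, a $Z$ error on a gate output is always accepted. Its weight $w_Z=1-\langle Z\rangle^2$ is twice the probability that two independent uniform basis inputs differ on that wire. By Eq. (S4), these weights sum to $\Omega(\log^2N)$ for almost every table. Each such error has probability at least $\epsilon/4^r$, and all other weights are nonnegative. The first-order coefficient is therefore $\Omega(\log^2N)$.

## 4. Lower bounds for general circuits

**Output dephasing.** Let $|\psi\rangle=N^{-1/2}\sum_i|i\rangle|x_i\rangle$, and let $\mathcal D$ apply phase flips with probability $p\le1/2$ to the address qubits. Different flip patterns map $\psi$ to orthogonal states. For any state $\rho$ preceding this noise,

$$
F={\rm Tr}\big[\rho\,\mathcal D(|\psi\rangle\langle\psi|)\big]\le\big\|\mathcal D(|\psi\rangle\langle\psi|)\big\|=(1-p)^{\log N}.
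$$

This is Eq. (7).

**Exposure.** Choose a uniformly random classical address. After one layer $t$, replace each of the $M$ qubits independently by the maximally mixed state with probability $\eta/2$, and apply no other noise. Our model allows this choice. Put $u=\eta/4$, and let $h$ be the binary entropy.

The minimum output entropy of a product of depolarizing channels is the sum of the individual minima [17]. For every address, the noisy state therefore has entropy at least $Mh(u)$.

The average noisy state has at most $Mu+m_t$ excitations in expectation. Its relative entropy to ${\rm diag}(1-u,u)^{\otimes M}$ is nonnegative, so its entropy is at most $Mh(u)+m_t\log(1/u)$. By Holevo's bound, the output carries at most $m_t\log(4/\eta)$ bits about the address.

If $F\ge1/2$, measuring the output recovers the address with probability at least $1/2$. Fano's inequality then gives

$$
m_t\log(4/\eta)\ge\tfrac12\log N-1 .
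$$

Also $m_t\ge1$, because different addresses give orthogonal ideal states.

Finally, the bus output depends on all $N$ table bits, while its backward light cone in a circuit of depth $T$ contains fewer than $2^T$ gates. Hence $T\ge\log N$. Summing the bounds on $m_t$ over the layers proves Eq. (8).
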